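\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\he}[1]{{\mathbb H}^{#1}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf 1}
\newcommand{\Poinc}{\mathbb H\mbox{-}\mathrm{Poincar\acute{e}}}
\newcommand{\Sob}{\mathbb H\mbox{-}\mathrm{Sobolev}}

\begin{document}

\title[Bounded primitives on Heisenberg groups]
{A direct construction of bounded primitives for differential forms
on Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Baldi, Franchi and Pansu proved endpoint Poincar\'e and Sobolev inequalities
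for Rumin's complex on the Heisenberg group $\he n$, of homogeneous dimension
$Q$: a closed form of degree $h\ge2$ with coefficients in $L^Q$ (in $L^{Q/2}$
if $h=n+1$) has a bounded primitive. We give a short proof of these
inequalities, global and interior, in all degrees $2\le h\le 2n+1$.

The primitive is an explicit sum over dyadic scales. Each term is produced by
Cartan's formula and then corrected by an exact form, obtained by integrating
the indicator function of a subset of the real line. The correction does not
enlarge supports, so one construction gives both inequalities. Rumin's
Laplacian, singular integrals, $L^1$ inequalities, duality and the cohomology
of annuli are not used. The only tool from harmonic analysis is the maximal
theorem on $\R$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Euclidean setting: de Rham's complex}

A function on $\R^N$, $N\ge2$, whose differential lies in $L^N$ need not be
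bounded. Bourgain \& Brezis \cite{BB2003}, \cite{BB2007} discovered that forms
of higher degree behave better: if $h\ge 2$, a closed $h$-form $\omega\in L^N$
can be written as $\omega=d\phi$ with
$$
\|\phi\|_{L^\infty}\le C\,\|\omega\|_{L^N}.
$$
The reason is that a primitive of positive degree may be modified by any exact
form. The difficulty is to choose this exact form, and the choice cannot be
made linearly in $\omega$.

\subsection{The Heisenberg setting: Rumin's complex}

On the Heisenberg group $\he n$, $n\ge1$, the complex adapted to the group
dilations is Rumin's complex $(E_0^\bullet,d_c)$, introduced in
\cite{rumin_jdg} and recalled in Section \ref{preliminary}. The dimension $N$
gives way to the homogeneous dimension $Q=2n+2$. The operator
$d_c:E_0^{h-1}\to E_0^h$ has order
$$
m_h=1\quad\mbox{if } h\ne n+1,\qquad m_{n+1}=2,
$$
so that the critical exponent for $h$-forms is $Q/m_h$.

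\subsection{Poincar\'e and Sobolev inequalities: definitions}

Let $B_\lambda$ be the Kor\'anyi ball of radius $\lambda$ centered at the
identity, and let $B=B_1$. Differentials are taken in the sense of
distributions.

\begin{definition}\label{def P}
The global inequality $\Poinc_{p,\infty}(h)$ is the following statement:
every $d_c$-closed $\omega\in L^p(\he n,E_0^h)$ equals $d_c\phi$ for some
$\phi\in L^\infty(\he n,E_0^{h-1})$ with
\begin{equation}\label{goal}
\|\phi\|_{L^\infty}\le C\,\|\omega\|_{L^p},
\end{equation}
where $C$ is independent of $\omega$. In the interior inequality, with
parameter $\lambda>1$, the form $\omega$ is given on $B_\lambda$, the
primitive $\phi$ is required on $B$, and the norms in \eqref{goal} are taken
on these respective balls.
\end{definition}

\begin{definition}\label{def S}
The global inequality $\Sob_{p,\infty}(h)$ is the following statement:
every compactly supported $d_c$-closed $\omega\in L^p(\he n,E_0^h)$, with
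$\int\omega=0$ if $h=2n+1$, equals $d_c\phi$ for some compactly supported
$\phi$ satisfying \eqref{goal}. In the interior inequality, with parameter
$\lambda>1$, one assumes $\supp\omega\subset B$ and requires
$\supp\phi\subset B_\lambda$.
\end{definition}

In \cite{BFP5} these definitions are phrased for exact forms, which are in
particular closed. There too, exactness of a compactly supported form of top
degree includes the condition $\int\omega=0$, which is necessary by Stokes'
theorem.

\subsection{State of the art}\label{state}

Below the critical exponent, Poincar\'e and Sobolev inequalities for Rumin
forms are due to Baldi, Franchi \& Pansu: see \cite{BFP2} for $p>1$ and
\cite{BFP3} for $p=1$. The same authors settled the critical case in
\cite{BFP5}, at the end of a long chain of results. The fundamental solution
of Rumin's hypoelliptic Laplacian, singular integral estimates and an
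inequality of Chanillo \& Van Schaftingen \cite{CVS} give Gagliardo--Nirenberg
inequalities \cite{BFP1}. These give the $L^1$ inequalities of \cite{BFP3},
and the Hahn--Banach theorem then gives the critical Poincar\'e inequality.
The Sobolev inequality takes a further argument, based on $L^\infty$ homotopy
formul\ae\ and on the cohomology of annuli. Continuous primitives were
obtained later in \cite{BFP6}, again by duality. The general $L^1$ theory of
Van Schaftingen \& Yung \cite{VSY} also rests on fundamental solutions and on
\cite{CVS}.

There are constructive results for related problems. The Littlewood--Paley
approximation scheme of \cite{BB2007} was extended to stratified groups by
Wang \& Yung \cite{WY}. It is much more delicate than what follows, but it
also controls a Sobolev norm. For the Euclidean divergence equation, Cohen,
DeVore \& Tadmor \cite{CDT} give elementary constructions by thresholding and
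integration in one variable.

\subsection{Main results and outline of the proofs}

We give a new proof of the two main theorems of \cite{BFP5} (Theorems 1.8 and
1.9 there).

\begin{theorem}[Poincar\'e inequality]\label{thm P}
Let $2\le h\le 2n+1$. The following inequalities hold, both in global form
and in interior form for every $\lambda>1$:
\begin{itemize}
\item[i)] $\Poinc_{Q,\infty}(h)$, if $h\ne n+1$;
\item[ii)] $\Poinc_{Q/2,\infty}(h)$, if $h=n+1$.
\end{itemize}
\end{theorem}

\begin{theorem}[Sobolev inequality]\label{thm S}
Let $2\le h\le 2n+1$. The following inequalities hold, both in global form
and in interior form for every $\lambda>1$:
\begin{itemize}
\item[i)] $\Sob_{Q,\infty}(h)$, if $h\ne n+1$;
\item[ii)] $\Sob_{Q/2,\infty}(h)$, if $h=n+1$.
\end{itemize}
\end{theorem}

None of the results quoted in Section \ref{state} is used. Besides calculus,
we need only the formal properties (R1)--(R3) of Rumin's complex listed below,
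and the Hardy--Littlewood maximal theorem on the line.

Here is the idea for $h=2$, with $\omega$ of norm one. Cartan's formula gives
$\omega=\sum_r d_cK_r\omega$, where $r$ runs over the powers of $2$ and
$K_r\omega$ is bounded and smooth at scale $r$ (Section \ref{homotopy}). The
sum $\sum_rK_r\omega$ may be unbounded. Consider one component $f_r\,dz_1$ of
$K_r\omega$, where $z_1$ is a horizontal coordinate. We find sets
$F_r\subset\R$ with $\sum_r|F_r|/r\le C$ such that the sum of the $|f_r|$
becomes bounded once each $f_r$ is discarded on $\{z_1\in F_r\}$. The
discarded part is almost exact: if $a_r(s)=|F_r\cap(-\infty,s)|$, then
$$
\one_{F_r}(z_1)\,f_r\,dz_1=d_c\big(a_r(z_1)f_r\big)-a_r(z_1)\,d_cf_r ,
$$
and the last term is $O(|F_r|/r)$, which is summable. Section
\ref{correction} carries this out in every degree, and Section \ref{proofs}
deduces both theorems. The Appendix recalls the Poincar\'e lemma for smooth
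forms.

Several ingredients are borrowed. Slicing by hyperplanes is Van Schaftingen's
method for $L^1$ estimates \cite{VS}. The maximal function of the norms on
slices comes from \cite{CVS}, and estimate \eqref{slice} below is the
computation in Lemma 2.1 there. Section 5.3 of \cite{CVS} treats higher order
operators by means of powers of linear forms, as we do. Section
\ref{correction} can thus be seen as a constructive counterpart of \cite{CVS},
performed one scale at a time. Lemma \ref{frame} is a dual form of the
cocancellation condition of \cite{VSY}; compare also \cite{BFP1}. Averaging
over translations is de Rham's regularization (see e.g.\ \cite{sequeira} for
Lie groups). Treating a smooth remainder by a Euclidean homotopy is an idea
from \cite{BFP2}. What we add is the explicit correction, and the observation
that it applies directly to the pieces given by Cartan's formula.

\section{Heisenberg groups: notation and preliminary results}
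\label{preliminary}

We write the points of $\he n=\R^{2n}\times\R$ as $x=(z,t)$, with product
$$
(z,t)\cdot(z',t')=\Big(z+z',\;t+t'+\frac12\sum_{j=1}^n
(z_jz'_{n+j}-z_{n+j}z'_j)\Big).
$$
The dilations $\delta_r(z,t)=(rz,r^2t)$ are automorphisms, and Lebesgue
measure is invariant under left and right translations. The gauge
$\varrho(z,t)=(|z|^4+16t^2)^{1/4}$ defines the distance
$\varrho(x^{-1}\cdot y)$, whose open balls $B(x,r)$ are convex and have
measure $cr^Q$.

Let $W_1,\dots,W_{2n},T$ be the left-invariant vector fields that equal
$\partial_{z_1},\dots,\partial_{z_{2n}},\partial_t$ at the identity. The $W_i$
are called horizontal, and $\nabla^jf$ denotes the family of all derivatives
$W_{i_1}\cdots W_{i_j}f$. A \emph{horizontal coordinate} is a function
$\ell(z,t)=\langle v,z\rangle$, where $v\in\R^{2n}$ is a unit vector. Its
horizontal derivatives $W_i\ell=v_i$ are constant.

For $g\in L^p(\R)$ put $Mg(s)=\sup_{r>0}\frac1{2r}\int_{s-r}^{s+r}|g|$. The
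maximal theorem (\cite{Stein}, Chapter I) states that
\begin{equation}\label{HL}
\|Mg\|_{L^p(\R)}\le C_p\,\|g\|_{L^p(\R)}\qquad\mbox{for } 1<p<\infty.
\end{equation}

\subsection{Rumin's complex}

Forms are identified with their vectors of coefficients in a left-invariant
frame. The choice of the frame affects only the constants $C$, which otherwise
depend on $n$ and, in interior statements, on $\lambda$. We use the following
standard facts (see \cite{rumin_jdg}, \cite{rumin_grenoble}, or \cite{BFTT},
Section 2).

\begin{itemize}
\item[(R1)] $E_0^k$ is a left-invariant subbundle of $\bigwedge^kT^*\he n$.
Its left-invariant sections satisfy $\delta_r^*\xi=r^{w_k}\xi$, where $w_k=k$
for $k\le n$ and $w_k=k+1$ for $k>n$. Thus $w_k-w_{k-1}=m_k$.
\item[(R2)] $d_c^2=0$, and $d_c:E_0^{k-1}\to E_0^k$ is a sum of products of
exactly $m_k$ horizontal derivatives, with constant matrix coefficients.
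\item[(R3)] There are left-invariant differential operators $\sigma$, from
Rumin $k$-forms to ordinary $k$-forms, and $\pi$, in the opposite direction,
such that
$$
d\sigma=\sigma d_c,\qquad \pi d=d_c\pi,\qquad \pi\sigma=\Id .
$$
They have order at most one, commute with $\delta_r^*$, and are the identity
in top degree.
\end{itemize}
In the customary notation, $\sigma=\Pi_E|_{E_0}$ and $\pi=\Pi_{E_0}\Pi_E$.

\subsection{A frame of exact forms}

The bundle $E_0^1$ has the frame $dz_j=d_cz_j$. There is a similar frame in
every positive degree.

\begin{lemma}\label{frame}
Let $1\le k\le 2n$ and $\mu=m_k$. Then $E_0^k$ has a left-invariant frame each
of whose elements can be written as
\begin{equation}\label{xi}
\xi=d_c\Big(\frac{\ell^\mu}{\mu!}\,\eta\Big),
\end{equation}
with $\ell$ a horizontal coordinate and $\eta$ a left-invariant section of
$E_0^{k-1}$.
\end{lemma}

\begin{proof}
The forms \eqref{xi} are left-invariant by (R2), so it suffices to show that
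every left-invariant section $\zeta$ of $E_0^k$ lies in their span. By (R2),
$d_c\zeta=0$. Hence $\alpha=\sigma\zeta$ is closed and left-invariant, and
$\delta_r^*\alpha=r^{w_k}\alpha$.

Put $\Phi_s(z,t)=(sz,t)$ and $Z=\sum_jz_j\partial_{z_j}$. We have
$\Phi_0^*\alpha=0$: for $k\ge2$ because $\Phi_0$ has rank one, and for $k=1$
because $w_1=1$ forces $\alpha$ to be a combination of the $dz_j$. By Cartan's
formula, with $\iota$ denoting the interior product,
$$
\alpha=d\beta,\qquad\mbox{where}\quad
\beta=\int_0^1\Phi_s^*(\iota_Z\alpha)\,\frac{ds}s .
$$
The integrand is smooth up to $s=0$, since $Z$ vanishes at $z=0$.

Dilations and translations in $t$ preserve $Z$ and commute with $\Phi_s$ and
$\pi$. Therefore $\pi\beta$ is invariant under translations in $t$, and
$\delta_r^*\pi\beta=r^{w_k}\pi\beta$. By (R1), its coefficients are smooth
functions of $z\in\R^{2n}$ alone, homogeneous of degree $\mu\in\{1,2\}$. They
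are thus linear or quadratic forms, hence linear combinations of powers
$\ell^\mu$ of horizontal coordinates. Since $d_c\pi\beta=\pi\alpha=\zeta$, the
lemma follows.
\end{proof}

\section{A homotopy formula between consecutive scales}\label{homotopy}

\begin{proposition}\label{prop homotopy}
In each degree $h\ge1$ there are smooth matrix-valued kernels $\mathsf s$ and
$\mathsf k$, compactly supported in $B$, with $\int\mathsf s=\Id$, such that
the operators $S_r:E_0^h\to E_0^h$ and $K_r:E_0^h\to E_0^{h-1}$ given for
$r>0$ by
\begin{equation}\label{kernels}
S_r\omega(x)=\int\mathsf s(y)\,\omega(x\cdot\delta_ry)\,dy,\qquad
K_r\omega(x)=r^{m_h}\int\mathsf k(y)\,\omega(x\cdot\delta_ry)\,dy
\end{equation}
satisfy, on forms with distributional coefficients,
\begin{equation}\label{two scales}
S_{r/2}-S_r=d_cK_r+K_rd_c .
\end{equation}
\end{proposition}

\begin{proof}
Let $R_yx=x\cdot y$. For $y=(z,t)$, the velocity of the curve
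$s\mapsto x\cdot\delta_sy$ is the value of the left-invariant field
$V=V(s,y)=\sum_jz_jW_j+2stT$. Cartan's formula reads
$$
\frac{d}{ds}R_{\delta_sy}^*=R_{\delta_sy}^*(d\,\iota_V+\iota_V\,d).
$$
Fix $\chi\in C_c^\infty(B)$ with $\int\chi=1$. On ordinary smooth forms,
define
$$
A_r=\int\chi(y)\,R_{\delta_ry}^*\,dy,\qquad
H=-\int_{1/2}^1\int\chi(y)\,R_{\delta_sy}^*\,\iota_{V(s,y)}\,dy\,ds .
$$
Then $A_{1/2}-A_1=dH+Hd$ and $A_{rs}=\delta_{1/r}^*A_s\delta_r^*$. By (R3),
the operators
$$
S_r=\pi A_r\sigma=\delta_{1/r}^*\,(\pi A_1\sigma)\,\delta_r^*,\qquad
K_r=\delta_{1/r}^*\,(\pi H\sigma)\,\delta_r^*
$$
satisfy \eqref{two scales} on smooth forms.

We now check \eqref{kernels}. Since left and right translations commute, in a
left-invariant frame $R_y^*\alpha(x)$ is $\alpha(x\cdot y)$ multiplied by a
matrix that depends only on $y$, and smoothly. Hence $A_1$, and also $H$ after
the change of variable $y'=\delta_sy$, has the form
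$$
\alpha\longmapsto\int\kappa(y)\,\alpha(x\cdot y)\,dy
=\int\kappa(x^{-1}\cdot y)\,\alpha(y)\,dy,\qquad \kappa\in C_c^\infty(B),
$$
with $\kappa$ matrix-valued. This class of operators is stable under
composition with a left-invariant derivative on either side: integrate by
parts in the first expression, or differentiate the second. So it contains
$\pi A_1\sigma$ and $\pi H\sigma$. This is \eqref{kernels} for $r=1$, and (R1)
gives it for all $r$.

If $\xi$ is left-invariant, then
$(\int\mathsf s)\xi=\pi A_r\sigma\xi\to\pi\sigma\xi=\xi$ as $r\to0$, so
$\int\mathsf s=\Id$. Finally, the operators \eqref{kernels} act continuously
on distributions, and \eqref{two scales} extends by density.
\end{proof}

\section{Correction by exact forms}\label{correction}

We first work at a single scale.

\begin{lemma}\label{one scale}
Let $\xi,\ell,\eta,\mu$ be as in \eqref{xi}. Let $r>0$, let $F\subset\R$ have
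finite measure, and let $f$ be a smooth function on $\he n$ with
$|\nabla^jf|\le C_0r^{-j}$ for $j=0,1,2$. Then there is a continuous Rumin
form $\gamma$, supported in $\supp f$, such that
$$
\big|\,d_c\gamma-\one_F(\ell)\,f\,\xi\,\big|\le C\,C_0\,\frac{|F|}r
\qquad\mbox{a.e.\ in }\he n.
$$
\end{lemma}

\begin{proof}
Take
$$
\gamma=a(\ell)\,f\,\eta,\qquad\mbox{where}\quad
a(s)=\int_{-\infty}^s(s-u)^{\mu-1}e^{-(s-u)/r}\,\one_F(u)\,du .
$$
The function $b(v)=v^{\mu-1}e^{-v/r}$ satisfies $|b^{(j)}|\le Cr^{\mu-1-j}$ on
$[0,\infty)$ for $j\le\mu$. Moreover $b(0)=1$ if $\mu=1$, while $b(0)=0$ and
$b'(0)=1$ if $\mu=2$. Consequently $a\in W^{\mu,\infty}(\R)$, and
$$
|a^{(j)}|\le Cr^{\mu-1-j}|F|\quad(0\le j<\mu),\qquad
|a^{(\mu)}-\one_F|\le C|F|/r\quad\mbox{a.e.}
$$
Expand $d_c\gamma$ by (R2) and the product rule. Since the $W_i\ell$ are
constant, the terms in which all derivatives fall on $a(\ell)$ add up to
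$a^{(\mu)}(\ell)f\xi$. Therefore
$$
\big|d_c\gamma-a^{(\mu)}(\ell)f\xi\big|
\le C\sum_{0\le j<\mu}|a^{(j)}(\ell)|\,|\nabla^{\mu-j}f|\le C\,C_0\,|F|/r .
$$
As $|f|\le C_0$, replacing $a^{(\mu)}$ by $\one_F$ adds an error of the same
size.
\end{proof}

The next statement is the heart of the proof. It does not require $\omega$ to
be closed. From now on, $r$ ranges over $2^{\Z}=\{2^i:i\in\Z\}$.

\begin{proposition}\label{key}
Let $2\le h\le 2n+1$, $p=Q/m_h$ and $\omega\in L^p(\he n,E_0^h)$. There are
Rumin $(h-1)$-forms $\psi_r$, $r\in2^{\Z}$, such that
$$
d_c\psi_r=d_cK_r\omega,\qquad \supp\psi_r\subset\supp K_r\omega,\qquad
\sum_r|\psi_r|\le C\,\|\omega\|_{L^p}\quad\mbox{a.e.}
$$
\end{proposition}

\begin{proof}
We may assume $\|\omega\|_{L^p}=1$. Since $h-1\ge1$, we can expand $K_r\omega$
in the frame of Lemma \ref{frame}. It suffices to correct each component
separately and add the results. So fix an element $\xi$ of the frame, with its
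horizontal coordinate $\ell$, and let $f_r$ be the coefficient of $\xi$ in
$K_r\omega$.

\medskip\noindent\emph{Step 1: two bounds for $f_r$.}
Write \eqref{kernels} as
$$
K_r\omega(x)=r^{Q/p-Q}\int\mathsf k\big(\delta_{1/r}(x^{-1}\cdot y)\big)\,
\omega(y)\,dy .
$$
Differentiating the kernel and applying H\"older's inequality, we get
\begin{equation}\label{crude}
|\nabla^jf_r(x)|\le C\,r^{Q/p-Q-j}\int_{B(x,r)}|\omega|\le C\,r^{-j},
\qquad j=0,1,2.
\end{equation}
Next, let $g(s)$ be the $L^p$ norm of $|\omega|$ on the hyperplane
$\{\ell=s\}$, with respect to $2n$-dimensional Lebesgue measure, and put
$G=(Mg)^p$. By Fubini's theorem $\|g\|_{L^p(\R)}=1$. As $p\ge2$, \eqref{HL}
gives $\int_\R G\le C$.

The hyperplane $\{\ell=s\}$ meets $B(x,r)$ only if $|s-\ell(x)|<r$. On the
intersection, $z$ stays in a $(2n-1)$-dimensional ball of radius $r$ and, for
each $z$, $t$ stays in an interval of length at most $r^2$. So the
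intersection has measure at most $Cr^{Q-1}$. By the first inequality in
\eqref{crude} and H\"older's inequality on each hyperplane,
\begin{equation}\label{slice}
|f_r(x)|\le C\,r^{Q/p-Q}\,r^{(Q-1)(1-1/p)}
\int_{\ell(x)-r}^{\ell(x)+r}g(s)\,ds
\le C\,\big(r\,G(\ell(x))\big)^{1/p}.
\end{equation}

\medskip\noindent\emph{Step 2: two geometric series.}
Put $F_r=\{s\in\R:\ rG(s)>1\}$. Then
\begin{equation}\label{bad}
\sum_r\frac{|F_r|}r=\int_\R\ \sum_{r:\ 1/r<G(s)}\frac1r\ ds
\le2\int_\R G\le C,
\end{equation}
while, by \eqref{slice}, at every point of $\he n$,
\begin{equation}\label{good}
\sum_r\big(1-\one_{F_r}(\ell)\big)|f_r|
\le C\sum_{r:\ rG(\ell)\le1}\big(r\,G(\ell)\big)^{1/p}\le C.
\end{equation}

\medskip\noindent\emph{Step 3: the correction.}
By \eqref{crude}, Lemma \ref{one scale} applies to $f_r$ and $F_r$ and gives a
form $\gamma_r$. The corrected component $f_r\xi-d_c\gamma_r$ is supported in
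$\supp f_r$, has the same differential as $f_r\xi$, and satisfies
$$
|f_r\xi-d_c\gamma_r|\le C\big(1-\one_{F_r}(\ell)\big)|f_r|+C\,\frac{|F_r|}r
\qquad\mbox{a.e.}
$$
The sum over $r$ is bounded by \eqref{bad} and \eqref{good}.
\end{proof}

\section{Proof of Theorems \ref{thm P} and \ref{thm S}}\label{proofs}

Let $h$, $p$, $\omega$ and $\psi_r$ be as in Proposition \ref{key}. For
$R\in2^{\Z}\cup\{\infty\}$ set
\begin{equation}\label{phiR}
\phi_R=\sum_{r\le R}\psi_r,\qquad\mbox{so that}\qquad
\|\phi_R\|_{L^\infty}\le C\,\|\omega\|_{L^p}.
\end{equation}
These series converge in $L^1_{\mathrm{loc}}$ by dominated convergence.

Suppose that $R<\infty$ and that $d_c\omega=0$ in the $R$-neighborhood of an
open set $U$. For $r\le R$ we have $K_rd_c\omega=0$ in $U$, and
\eqref{two scales} becomes $S_{r/2}\omega-S_r\omega=d_c\psi_r$ there. Since
$\int\mathsf s=\Id$, we have $S_r\omega\to\omega$ in $L^p$ as $r\to0$. Summing
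over $r\le R$, we obtain
\begin{equation}\label{decomposition}
\omega=d_c\phi_R+S_R\omega\qquad\mbox{in }U.
\end{equation}
In particular, the smooth ordinary form $\alpha=\sigma S_R\omega$ is closed in
$U$. Since $S_R$ has a smooth compactly supported kernel,
\begin{equation}\label{C1}
\|\alpha\|_{C^1(B_\lambda)}\le C(R,\lambda)\,\|\omega\|_{L^p},
\end{equation}
where the $C^1$ norm is the Euclidean one.

\begin{proof}[{\bf Proof of Theorem \ref{thm P}}]
For the global inequality, take $U=\he n$ and let $R\to\infty$ in
\eqref{decomposition}. By H\"older's inequality,
$\|S_R\omega\|_{L^\infty}\le CR^{-Q/p}\|\omega\|_{L^p}\to0$. Hence
$\omega=d_c\phi_\infty$, and \eqref{phiR} is the required estimate.

For the interior inequality, extend $\omega$ by zero outside $B_\lambda$, fix
$R\in2^{\Z}$ with $1+R<\lambda$, and take $U=B$. By Lemma \ref{smooth} i) and
\eqref{C1}, $\alpha=d\beta$ in $B$ with
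$\|\beta\|_{C^1(B)}\le C\|\omega\|_{L^p}$. Now
$d_c\pi\beta=\pi\alpha=S_R\omega$, and $\pi$ has order at most one. Thus
\begin{equation}\label{primitive}
\phi=\phi_R+\pi\beta
\end{equation}
is a primitive of $\omega$ in $B$ that satisfies \eqref{goal}.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm S}}]
Let $\omega$ be as in Definition \ref{def S}, with $\supp\omega\subset B$. Fix
$R\in2^{\Z}$ with $1+R<\lambda$, and take $U=\he n$. By \eqref{kernels} and
Proposition \ref{key}, both $\phi_R$ and $\alpha$ are supported in
$\overline{B_{1+R}}$. If $h=2n+1$, then
$\int\alpha=\int S_R\omega=\int\omega=0$, because $\int\mathsf s=1$. By Lemma
\ref{smooth} ii) and \eqref{C1}, $\alpha=d\beta$, where $\beta$ has compact
support in $B_\lambda$ and $\|\beta\|_{C^1}\le C\|\omega\|_{L^p}$. Then
\eqref{primitive} is a primitive of $\omega$ in $\he n$, has compact support
in $B_\lambda$, and satisfies \eqref{goal}. This is the interior inequality.

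For the global inequality, apply the interior one with $\lambda=2$ to
$\delta_\rho^*\omega$, which is supported in $B$ for large $\rho$, and dilate
back. The constant does not change: by (R1), $\delta_\rho^*$ multiplies
$\|\omega\|_{L^p}$ by $\rho^{w_h-Q/p}$ and $\|\phi\|_{L^\infty}$ by
$\rho^{w_{h-1}}$, and these two factors are equal.
\end{proof}

\section{Appendix: the Poincar\'e lemma for smooth forms}

The following facts about ordinary forms are classical (see \cite{BT}, \S4). We
recall the formul\ae\ so that the $C^1$ bounds can be read off. Here $N=2n+1$.

\begin{lemma}\label{smooth}
Let $1\le h\le N$ and $0<\lambda'<\lambda$.
\begin{itemize}
\item[i)] A smooth closed $h$-form $\alpha$ on $B$ has a smooth primitive
$\beta$ on $B$ with $\|\beta\|_{C^1(B)}\le C\|\alpha\|_{C^1(B)}$.
\item[ii)] A smooth closed $h$-form $\alpha$ supported in
$\overline{B_{\lambda'}}$, with $\int\alpha=0$ if $h=N$, has a smooth
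primitive $\beta$ with compact support in $B_\lambda$ and
$\|\beta\|_{C^1}\le C(\lambda',\lambda)\|\alpha\|_{C^1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the Euclidean frame. For i), since $B$ is convex, take
$\beta(x)=\int_0^1s^{h-1}\iota_x\alpha(sx)\,ds$.

For ii), fix a diffeomorphism of the convex open set $B_\lambda$ onto $\R^N$.
On a fixed compact set it changes $C^1$ norms by bounded factors. So we may
assume that $\alpha$ is a form on $\R^N$ supported in a fixed compact cube
$I^N$, and look for $\beta$ supported in the same cube. Choose a smooth
function $b$ supported in $I$ with $\int b=1$, write
$\iota_j=\iota_{\partial_{x_j}}$, and set
$$
P_j\alpha=b(x_j)\,dx_j\wedge\int_\R(\iota_j\alpha)_{x_j=u}\,du,\qquad
J_j\alpha=\int_{-\infty}^{x_j}\big(\iota_j(\alpha-P_j\alpha)\big)_{x_j=u}\,du ,
$$
where the integrals act on coefficients. The last integrand has integral zero
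over $\R$. Hence both operators preserve the forms supported in $I^N$, and
they are bounded on them in the $C^1$ norm. The identity
$d\iota_j+\iota_jd=\partial_{x_j}$ gives $dP_j=P_jd$, and then
$dJ_j+J_jd=\Id-P_j$.

The operator $P_j$ annihilates the monomials that do not contain $dx_j$, and
changes only the coefficients of the others. So $P_N\cdots P_1\alpha=0$ if
$h<N$. The same holds if $h=N$, because $\int\alpha=0$. Therefore
$\beta=\sum_{j=1}^NJ_jP_{j-1}\cdots P_1\alpha$ satisfies $d\beta=\alpha$.
\end{proof}

\end{document}
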